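# A short proof of the special Aronszajn tree property at all successors of regular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golshani and Hayut showed, from a proper class of supercompact cardinals, that consistently every successor of a regular cardinal carries Aronszajn trees and all of them are special. We give a shorter proof. The forcing consists of small partial colourings of graphs, and its chain condition follows from one inductive statement about a single ultrapower embedding.

## 1. Introduction

A $\mu^+$-Aronszajn tree is *special* if it has a map into $\mu$ that is injective on chains. The statement $\mathrm{SATP}(\mu^+)$ says that $\mu^+$-Aronszajn trees exist and are all special.

**Theorem 1.** *If there is a proper class of supercompact cardinals, then there is a ZFC-preserving class forcing extension in which $\mathrm{SATP}(\mu^+)$ holds for every infinite regular $\mu$.*

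**Previous results.** Baumgartner, Malitz and Reinhardt [1] proved the consistency of $\mathrm{SATP}(\aleph_1)$. Laver and Shelah [8] obtained $\mathrm{SATP}(\aleph_2)$ from a weakly compact cardinal. Theorem 1 is due to Golshani and Hayut [4, Theorem 1.4], whose formal statement also assumes that the class has no inaccessible limit. Susice [11] added $\square_{\mu,2}$, following their proof closely, and Koelbing [6] added the nonexistence of Kurepa trees.

**What is new.** The contribution is the proof. The main work in [4] is a chain condition. It is proved by reflecting to many submodels and building, by transfinite recursion, maximal antichains of "separating witnesses". These are then stabilized using the weakly compact filter and a $\Delta$-system argument. We make three simplifications.

1. We force with partial colourings indexed by a well-founded partial order. This poset does its own collapsing and needs no bookkeeping function or GCH. The forcing at smaller cardinals enters only through the graphs being coloured.
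2. One statement, $(*)$ in Section 4, gives both the chain condition and the closure of the amalgamated square of the forcing. Its inductive step ends with one application of elementarity.
3. Two nodes are separated by a single set, read off in one generic extension. No antichains of witnesses are built or stabilized.

No assumption on inaccessible limits is needed. We use measurability where [4] uses weak compactness. This costs nothing in Theorem 1, but we do not reprove the separate two-cardinal result of [4] from a weakly compact cardinal.

**Borrowed ideas.** Separating nodes below two conditions with a common reduction comes from [8]. Specializing names, covering a name for a branch by few branches, and doubling an iteration come from [4]. Our layered posets are a variant of those in [3]. Ben-Neria and Gilton [2] point out that the natural quotients of specializing iterations need not be closed. Lemma 6 deals with this.

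## 2. Standard facts

A poset is *$\mu$-closed* if descending sequences of length less than $\mu$ have lower bounds, and similarly for *$\mu$-directed closed*. Trees may have several roots.

Let $A$ be a suborder of $B$ with the same incompatibility relation. A *reduction* of $b\in B$ is an $a\in A$ all of whose extensions in $A$ are compatible with $b$. The suborder is *regular* if every $b$ has a reduction. In that case $B\times_A B$ denotes the poset of pairs having a common reduction. Forcing with it amounts to adding an $A$-generic $G$ and then two mutually generic filters for $B/G$.

Besides basic forcing theory [5], we use the following results.

- If $\kappa$ is supercompact and $\eta<\kappa$ is regular, some $\eta$-directed closed poset of size $\kappa$ makes the supercompactness of $\kappa$ indestructible by $\kappa$-directed closed forcing [7]. Forcing of size less than $\kappa$ preserves supercompactness [5].
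- For a tree without uncountable chains, the poset of finite partial specializing maps into $\omega$ is ccc [1].
- If $\mu^{<\mu}=\mu$, there is a special $\mu^+$-Aronszajn tree [10].
- An iteration of set forcings of length $\mathrm{Ord}$, with full set support, preserves ZFC if for every regular $\theta$ its tails are eventually $\theta$-closed. These are progressively closed iterations in the sense of [9].

The next lemma is also well known.

**Lemma 2.** *Let $\theta$ be regular and uncountable.*

*(a) A $\theta$-cc poset remains $\theta$-cc after $\theta$-closed forcing.*

*(b) Let $A$ be $\theta$-cc and $C$ be $\theta$-closed. Over $V^A$, the poset $C$ adds no sequences of ordinals of length less than $\theta$. It also adds no cofinal branch to a tree of height $\theta$ that has none.*

*(c) If $B\times B$ is $\theta$-cc, then $B$ adds no new cofinal branch to a tree whose height has cofinality at least $\theta$.*

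*Proof.* (a) Decide the members of a supposed antichain along a descending $\theta$-sequence.

(b) Let $\tau$ be an $A\times C$-name for an ordinal. By building a maximal antichain of $A$ along a descending sequence in $C$, we can extend any $c\in C$ to force that $\tau$ equals some $A$-name. Repeating this gives the first assertion. If $(a,c)$ forces that $\dot b$ is a cofinal branch, treat the nodes $\dot b(\xi)$, $\xi<\theta$, successively in this way. Then $a$ forces that the resulting $A$-names form a cofinal branch.

(c) Work below a condition forcing that $\dot b$ is a new cofinal branch. For $i<\theta$ choose increasing levels $\xi_i$ and conditions $e_i,e_i'$ that decide $\dot b(\xi_i)$ in the same way and $\dot b(\xi_{i+1})$ differently. The pairs $(e_i,e_i')$ form an antichain. ∎

## 3. Graphs and colouring systems

### Good graphs

Let $\mu<\kappa$ be regular. An *A-tree* is a tree whose nodes are ordinals below $\kappa$, whose levels have size less than $\kappa$, and which has no chain of size $\kappa$. Its height may be less than $\kappa$.

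For $\mu>\omega$, a poset $R$ is *layered* if it is the union of an increasing chain $\langle R_\alpha:\alpha<\kappa\rangle$ of regular suborders of size less than $\kappa$ such that:

- each $R\times_{R_\alpha}R$ is $\mu$-cc;
- for some infinite regular $\nu<\mu$, we have $R_\alpha=\bigcup_{\beta<\alpha}R_\beta$ whenever $\mathrm{cf}(\alpha)\ge\nu$.

Such an $R$ is $\mu$-cc, and we take its elements to be ordinals below $\kappa$. For $\mu=\omega$, only the trivial poset counts as layered.

A graph $E$ on $\kappa$ is *good for $(\mu,\kappa)$* if there are a layered $R$ and an $R$-name $\dot T$ for an A-tree such that
$$s\mathrel E t\iff\text{some condition forces that }s<_{\dot T}t\text{ or }t<_{\dot T}s.$$
A proper colouring of $E$ with $\mu$ colours specializes every interpretation of $\dot T$. We write $E(t)$ for the set of neighbours of $t$.

**Lemma 3.** *Suppose $\mu>\omega$ and $\theta^{<\mu}<\kappa$ for all $\theta<\kappa$. If $E$ is good and $\alpha<\kappa$, then there are fewer than $\kappa$ sets of the form $E(t)\cap\alpha$.*

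*Proof.* By the chain condition, some $\xi<\kappa$ is forced to exceed the heights of all nodes belonging to $\alpha$. Choose $\beta\in[\alpha,\kappa)$ so that all nodes of height at most $\xi$ are forced to belong to $\beta$. Choose $\eta<\kappa$ so that each statement $s<_{\dot T}x$, for $s,x<\beta$, is decided by a maximal antichain contained in $R_\eta$. For $x<\beta$ and $e\in R$ put
$$Y(x,e)=\{s<\alpha:\text{some extension of }e\text{ forces }s<_{\dot T}x\}.$$
This set depends only on $x$ and on the projection of $e$ to the Boolean completion of $R_\eta$. That completion has size less than $\kappa$, so there are fewer than $\kappa$ such sets.

For $t\ge\beta$, take a maximal antichain among the conditions $e$ that force $t$ to be a node and decide its predecessor $x_e$ on level $\xi$. Then $E(t)\cap\alpha$ is the union of the fewer than $\mu$ sets $Y(x_e,e)$. The bound follows. ∎

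### Systems

Fix regular cardinals $\kappa_0<\kappa_1<\cdots$. A *system* consists of:

- a set $\Gamma$ of coordinates with a well-founded strict partial order $\prec$;
- a *type* $n(\gamma)\ge1$ for each $\gamma$, such that $\beta\prec\gamma$ implies $n(\beta)\ge n(\gamma)$;
- for each $\gamma$, a $P_\gamma$-name $\dot E_\gamma$ for a graph on $\kappa_{n(\gamma)}$.

The posets are defined recursively. Call $I\subseteq\Gamma$ *closed* if it is downward closed. Then $P_I$ consists of the partial functions $p$ assigning colours $p(\gamma,t)<\kappa_{n(\gamma)-1}$ to pairs with $\gamma\in I$ and $t<\kappa_{n(\gamma)}$, subject to two requirements.

1. For each $n$, fewer than $\kappa_{n-1}$ entries of $p$ are at coordinates of type $n$.
2. For each $\gamma\in I$, we have $p{\restriction}\gamma\in P_\gamma$, and whenever $p(\gamma,s)=p(\gamma,t)$, this condition forces that $s,t$ are not adjacent in $\dot E_\gamma$.

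Here $P_\gamma=P_{\{\beta:\beta\prec\gamma\}}$, and $p{\restriction}\gamma$ is the restriction of $p$ to the coordinates $\beta\prec\gamma$. The order is reverse inclusion, and $P=P_\Gamma$. Superscripts, as in $\Gamma^{>n}$, $P^{\ge n}$ and $G^{>n}$, denote restriction to the indicated types.

The system is *good* if each $P_\gamma$ forces that $\dot E_\gamma$ is good for $(\kappa_{n(\gamma)-1},\kappa_{n(\gamma)})$.

We record the elementary properties of systems. In each case requirement 2 is checked by induction on $\prec$.

**(S1) Unions.** Suppose $p,q\in P$ and $p\cup q$ is a function. Suppose also that whenever $p(\gamma,s)=q(\gamma,t)$, every common extension of $p{\restriction}\gamma$ and $q{\restriction}\gamma$ forces $s,t$ to be nonadjacent. Then $p\cup q\in P$.

In particular, $a\cup p\in P$ if $I$ is closed and $a\le p{\restriction}I$ in $P_I$. So restriction to $I$ is a projection, with quotient $P/G_I=\{p:p{\restriction}I\in G_I\}$.

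**(S2) Generic colourings.** Subject to requirement 1, we can add any pairs to the domain of a condition by giving them distinct unused colours. So a generic $G$ properly colours every $E_\gamma$, and $G=\{p\in P:p\subseteq\bigcup G\}$.

**(S3) Closure.** If all types are at least $n$, a directed union of fewer than $\kappa_{n-1}$ conditions is a condition. Hence $P$ and its quotients $P/G_I$ are $\kappa_{n-1}$-directed closed.

**(S4) Removing high types.** In $V[G^{>n}]$, restrict the members of $P/G^{>n}$ to $\Gamma^{\le n}$. This gives an equivalent poset, which is the poset of the system on $\Gamma^{\le n}$ with the names partially evaluated.

Indeed, a function satisfying 1 and 2 for that system lies in $V$ by (S3). Its fewer than $\kappa_{n-1}$ nonadjacency requirements are forced by members of $G^{>n}$. Adjoining a common extension of these members from $G^{>n}$ gives a condition in $P/G^{>n}$.

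**(S5) Doubling.** For closed $I$, glue two copies of the system along $I$. The resulting poset is $\{(p,q)\in P^2:p{\restriction}I=q{\restriction}I\}$, which is dense in $P\times_{P_I}P$. Doubling preserves goodness, because each coordinate, together with its predecessors, is a copy of an original one.

## 4. The chain condition at one cardinal

In this section there is only one type. The graphs are on $\kappa$, there are $\mu$ colours, and conditions have size less than $\mu$.

**Theorem 4.** *Suppose that $(\mu,\kappa)=(\omega,\omega_1)$, or that $\omega<\mu<\kappa$ with $\mu$ regular and $\kappa$ measurable. Then the poset $P$ of every good system is $\kappa$-cc.*

### The case $\mu=\omega$

We induct on the height of $\Gamma$, for all good systems at once. At limit heights, $P$ is a finite support limit of ccc posets and so is ccc.

At height $\sigma+1$, let $I$ be the set of coordinates of rank less than $\sigma$, and let $\gamma$ have rank $\sigma$. The induction hypothesis applies to $I$ and to its double over the predecessors of $\gamma$. By Lemma 2(c), the tree defining $E_\gamma$ still has no uncountable chain in $V[G_I]$. The quotient $P/G_I$ is equivalent to the finite specializing poset for the disjoint union of these trees and some isolated nodes. It is ccc by [1]. ∎

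### The inductive statement for $\mu>\omega$

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. The *trace* of $p\in j(P)$ is the partial function
$$p^-(\gamma,t)=p(j(\gamma),t)\qquad(\gamma\in\Gamma,\ t<\kappa).$$
It need not be a condition. Put
$$S=\{(p,q)\in j(P)^2:p^-=q^-\}.$$
Since $M$ is closed under $\kappa$-sequences, $S$ is closed under unions of descending sequences of length less than $\mu$.

We will twice *close off* in $S$, in the following sense. Suppose each pair has fewer than $\mu$ tasks, each arising from at most two of its entries. Suppose each task can be fulfilled densely below the pair and then stays fulfilled. Then the pairs fulfilling all their own tasks are dense: fulfil the current tasks one by one, and repeat this $\omega$ times.

We shall prove the following statement.

> $(*)$ If $(p,q)\in S$, $D\subseteq P$ and $p\in j(D)$, then $j(a)$ is compatible with $q$ for some $a\in D$.

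Lemmas 5–7 draw consequences from $(*)$, and we assume it in all three. We then apply them to the posets $P_\gamma$ to prove $(*)$ by induction.

**Lemma 5.** *The poset $P$ is $\kappa$-cc, $j$ embeds it as a regular suborder of $j(P)$, and $S$ is a dense subset of $j(P)\times_Pj(P)$.*

*Proof.* Let $D$ be an antichain and $p\in j(D)$. Applying $(*)$ to $(p,p)$ gives $p=j(a)$ for some $a\in D$. Thus $j(D)=j[D]$, so $|D|<\kappa$. It also follows that $j$ preserves maximal antichains.

Let $B$ be the Boolean completion of $P$. By the chain condition, $j$ preserves infima in $B$. So for $p\in j(P)$ there is a least $\pi(p)\in B$ with $p\le j(\pi(p))$. The reductions of $p$ are the conditions below $\pi(p)$. For $(p,q)\in S$, apply $(*)$ to $D=\{a:a\le\pi(p)\}$. This gives $\pi(p)\wedge\pi(q)\ne0$, so $p$ and $q$ have a common reduction.

For density, suppose $p_k,q_k$ have a common reduction $a_k$. By (S2), extend $a_k$ so that its domain includes those of both traces. Compatibility gives $a_k\supseteq p_k^-\cup q_k^-$. Choose $p_{k+1}\le p_k,j(a_k)$ and a reduction $a'\le a_k$ of $p_{k+1}$. Then choose $q_{k+1}\le q_k,j(a')$. A reduction of $q_{k+1}$ below $a'$ is a common reduction of the new pair. After $\omega$ steps, $\bigcup_kp_k$ and $\bigcup_kq_k$ both have trace $\bigcup_ka_k$. ∎

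Forcing with $S$ therefore gives a model
$$V^*=V[G][H_1\times H_2],$$
where $H_1,H_2$ are mutually generic for $j(P)/G$. This model has no new sequences of ordinals of length less than $\mu$. In particular, $\mu$ is regular and $\mathrm{cf}(\kappa)\ge\mu$ there. The embedding $j$ has two lifts $j_i:V[G]\to M[H_i]$.

**Lemma 6.** *Every layered poset $R$ of $V[G]$ is $\mu$-cc in $V^*$.*

*Proof.* **Step 1: each layer $R_\alpha$ is $\mu$-cc in $V^*$.** We find an inner model of $V[G]$ that contains $R_\alpha$ and over which $V^*$ is a $\mu$-closed extension. Lemma 2(a) then applies.

Take a nice $P$-name for $R_\alpha$ of size less than $\kappa$. For large $\chi$, choose $N\prec H(\chi)$ of size less than $\kappa$ containing this name, $\mu$, $\kappa$ and the system. Arrange that $N\cap\kappa$ is an ordinal $\delta$ of cofinality $\omega$, and fix $\langle\delta_k:k<\omega\rangle$ cofinal in it. Members of $N$ of size less than $\kappa$ are subsets of $N$. Put
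$$P'=\{r\in P:r\subseteq N\},\qquad p_N=p^-\cap N.$$
Call $p\in j(P)$ *exact* if $p_N\in P'$ and $p\cup j(r)\in j(P)$ for every $r\le p_N$ in $P'$.

We claim that pairs of exact conditions are dense in $S$. Give each entry $p(j(\gamma),t)=c$ with $\gamma\in N$ the following tasks, and do likewise for $q$.

- (i) If $s,t<\delta$ and $p(j(\gamma),s)=c$, then $p_N$ is to include a condition forcing that $s,t$ are nonadjacent in $\dot E_\gamma$.
- (ii) For each $k$, there is to be a $P_\gamma$-name $\dot y\in N$ such that $p$ forces $j(\dot E_\gamma)(t)\cap\delta_k=j(\dot y)$, and $p_N$ includes a condition forcing that no point of $\dot y$ has colour $c$ at $\gamma$.

These tasks can be fulfilled densely below $p$. By Lemma 3 and the $\kappa$-cc, fewer than $\kappa$ names suffice for all the sets $\dot E_\gamma(u)\cap\delta_k$, $u<\kappa$. Such a family of names belongs to $N$, is included in $N$, and is mapped pointwise by $j$. So we can extend $p$ to choose $\dot y$.

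In either task, $p$ now forces the $j$-image of the statement in question. There is a maximal antichain of $P$ deciding that statement which is included in $N$, and its image is maximal in $j(P)$. Extend $p$ below some $j(a)$ in this image. Then $a$ forces the statement and $a\subseteq p_N$. Each coordinate of an $S$-generic is $j(P)$-generic, so the tasks can also be fulfilled densely in $S$.

Close off. By (i) and induction on coordinates, $p_N\in P'$. Let $r\le p_N$ in $P'$. Then $p\cup j(r)$ is a function. Suppose $r(\gamma,s)=c=p(j(\gamma),t)$, and choose $k$ with $s<\delta_k$. For the name $\dot y$ in (ii), the condition $r$ forces $s\notin\dot y$, and hence so does $r{\restriction}\gamma$. Thus (S1) gives $p\cup j(r)\in j(P)$. This proves the claim.

Exactness is preserved by descending unions of length less than $\mu$. It is also preserved by passing from $p$ to $p\cup j(r)$, for $r\le p_N$ in $P'$. So $(p,q)\mapsto p_N$ is a projection from the exact pairs onto $P'$ which commutes with these unions. The induced generic is $G\cap P'$, and the quotient is $\mu$-closed. Finally $R_\alpha\in V[G\cap P']$, since the conditions in its name belong to $P'$.

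**Step 2: $R$ is $\mu$-cc in $V^*$.** Work in $V^*$, and let $A$ be a maximal antichain of $R$. Reductions of members of $A$ are dense in each $R_\alpha$. By Step 1, there is $A_\alpha\subseteq A$ of size less than $\mu$ such that every member of $R_\alpha$ is compatible with a member of $A_\alpha$.

Let $\nu<\mu$ be as in the definition of layered. Since $\mathrm{cf}(\kappa)\ge\mu$, we can choose an increasing sequence $\langle\alpha_i:i<\nu\rangle$ with $A_{\alpha_i}\subseteq R_{\alpha_{i+1}}$, and its supremum $\alpha$ is below $\kappa$. Then $R_\alpha=\bigcup_iR_{\alpha_i}$. Hence $\bigcup_iA_{\alpha_i}$ is a maximal antichain of $R_\alpha$, and therefore of $R$. It equals $A$, so $|A|<\mu$. ∎

**Lemma 7 (Separation).** *Let $E$ be a good graph in $V[G]$, and let $\kappa\le t_1,t_2<j(\kappa)$. There is $W\subseteq\kappa$ in $V[G]$ such that $t_1\in j_1(W)$ and no member of $W$ is adjacent to $t_2$ in $j_2(E)$.*

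*Proof.* Let $R,\dot T$ witness goodness. Since $\mathrm{cf}(\kappa)\ge\mu$ in $M[H_i]$, the $\kappa$-th layer of $j_i(R)$ is $R$. So $R$ is regular in $j_i(R)$, and $j_i(R)\times_Rj_i(R)$ is $\mu$-cc in $M[H_i]$.

Let $K$ be $R$-generic over $V^*$, and let $T=\dot T^K$. After forcing with $j_i(R)/K$, the embedding $j_i$ lifts to $V[G][K]$. The first $\kappa$ levels of $j_i(T)$ are then exactly $T$. If $t_i$ is a node, it therefore has height at least $\kappa$ and determines a branch of $T$ of length $\kappa$. By Lemma 2(c), this branch already lies in $M[H_i][K]$. By the $\mu$-cc, the set $\mathcal B_i\in M[H_i][K]$ of its possible values has size less than $\mu$.

The filters $H_1,H_2$ are mutually generic over $V[G][K]$. So a member of $\mathcal B_1\cap\mathcal B_2$ would lie in $V[G][K]$, where $T$ is an A-tree. Thus $\mathcal B_1\cap\mathcal B_2=\emptyset$.

By Lemma 6, $\mathrm{cf}(\kappa)\ge\mu$ in $V^*[K]$. Hence for all sufficiently large $\xi<\kappa$,
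$$\{b(\xi):b\in\mathcal B_1\}\cap\{b(\xi):b\in\mathcal B_2\}=\emptyset.\tag{1}$$
By Lemma 6 again, a single $\xi$ is forced by $R$ to satisfy (1). In $V^*$, let $\dot X$ be a nice $R$-name for $\{b(\xi):b\in\mathcal B_1\}$. By the $\mu$-cc, this name is coded by fewer than $\mu$ pairs of ordinals below $\kappa$. So it lies in $V$ and is fixed by $j$. In $V[G]$ define
$$W=\{w<\kappa:\ \Vdash_R\text{“if }w\text{ is a node of }\dot T\text{, then }x\le_{\dot T}w\text{ for some }x\in\dot X\text{”}\}.$$
The definition of $\mathcal B_1$ gives $t_1\in j_1(W)$. If some $w\in W$ were adjacent to $t_2$, some $j_2(R)$-generic over $V^*$ would put $w$ on the branch below $t_2$. That branch belongs to $\mathcal B_2$ and would meet $X$, contradicting (1). ∎

### Proof of $(*)$

By well-founded induction, it suffices to prove $(*)$ for $P$ assuming it for every $P_\gamma$. Let $(p,q)\in S$ with $p\in j(D)$.

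Whenever $s,t\ge\kappa$, $(j(\gamma),s)\in\operatorname{dom}p$ and $(j(\gamma),t)\in\operatorname{dom}q$, set the following task. There is to be a $P_\gamma$-name $\dot W$ for a subset of $\kappa$ such that
$$p{\restriction}j(\gamma)\Vdash s\in j(\dot W),\qquad q{\restriction}j(\gamma)\Vdash j(\dot E_\gamma)(t)\cap j(\dot W)\cap\kappa=\emptyset.\tag{2}$$
By Lemma 7 for $P_\gamma$, the two restrictions have extensions in $j(P_\gamma)$ that have equal traces and satisfy (2). Adjoining these to $p$ and $q$ gives a pair in $S$ by (S1). Close off, and call the result $(p,q)$ again. Now $p$ extends a member of $j(D)$.

Let $r=p^-=q^-$. For each $(j(\gamma),t)\in\operatorname{dom}q$ with $t\ge\kappa$, let $\dot W_{\gamma,t}$ name the union of the sets chosen in (2) as $s$ varies. Both $r$ and this list of names have size less than $\mu$, so $j$ acts on them pointwise. By elementarity, with $p$ as the witness in $M$, there is $a\in P$ such that:

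- $a\supseteq r$, and $a$ extends a member of $D$;
- for each name $\dot W_{\gamma,t}$ on the list and each $(\gamma,s)\in\operatorname{dom}a\setminus\operatorname{dom}r$, we have $a{\restriction}\gamma\Vdash s\in\dot W_{\gamma,t}$.

Since $a\supseteq q^-$, the union $j(a)\cup q$ is a function. We check (S1). Suppose $a(\gamma,s)=q(j(\gamma),t)$. If $t<\kappa$, both entries belong to $j(a)$. If $(\gamma,s)\in\operatorname{dom}r$, both belong to $q$. Otherwise $j(a){\restriction}j(\gamma)$ forces $s\in j(\dot W_{\gamma,t})\cap\kappa$, while $q{\restriction}j(\gamma)$ forces that $t$ has no neighbour in this set.

Thus $j(a)\cup q$ is a condition. This proves $(*)$, and Lemma 5 gives Theorem 4. ∎

## 5. Infinitely many successive cardinals

**Theorem 8.** *Let $\kappa_0$ be regular, with infinitely many supercompact cardinals above it. Some $\kappa_0$-closed poset forces $\mathrm{SATP}(\kappa_0^{+n})$ for all $1\le n<\omega$.*

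Choose supercompact cardinals $\kappa_1<\kappa_2<\cdots$ above $\kappa_0$, except that we take $\kappa_1=\omega_1$ if $\kappa_0=\omega$. First iterate Laver's preparations for the supercompact $\kappa_n$ with full support, making the one for $\kappa_n$ be $\kappa_{n-1}$-directed closed. The forcing before that step is small, and the forcing after it is $\kappa_n$-directed closed. We may therefore assume that each supercompact $\kappa_n$ is indestructible.

**Lemma 9.** *For every good system and $n\ge1$, the quotient $P^{\ge n}/G^{>n}$ is $\kappa_n$-cc in $V[G^{>n}]$. Consequently $P/G^{>n}$ is $\kappa_n$-cc, and every $\kappa_n$ remains regular in $V[G]$.*

*Proof.* Put $V'=V[G^{>n}]$. By (S3), $\kappa_n$ is measurable in $V'$, or is $\omega_1$ in the exceptional case. By (S4), the quotient is the poset $Q$ of a system with the single type $n$. By Theorem 4 it suffices to show that this system is good in $V'$. We do so by induction on its coordinates $\gamma$.

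By induction and Theorem 4, $Q_\gamma$ is $\kappa_n$-cc in $V'$. Let $I$ be the set of predecessors of $\gamma$ of type greater than $n$. By (S1) and (S4), the same poset $Q_\gamma$ is obtained in $V[G_I]$ from $P_\gamma/G_I$. Over that model it forces that $\dot E_\gamma$ is good, with witnesses $\dot R,\dot T$, say.

By (S3), $V'$ is a $\kappa_n$-closed extension of $V[G_I]$. Lemma 2(b), applied to $Q_\gamma$, shows that $R$ remains layered. Applied to $Q_\gamma*\dot R$, it shows that $\dot T$ remains a name for an A-tree. This completes the induction.

Finally, $P/G^{>n}$ is a finite iteration of $\kappa_m$-cc posets for $m=n,\dots,1$. Together with (S3), this gives the remaining assertions. ∎

### The system we force with

Call a closed set *small* if, for every $m$, it has fewer than $\kappa_{m+1}$ coordinates of type at most $m$. Let $\lambda=\sup_n\kappa_n$. Build $\Gamma$ in $\lambda^+$ stages, taking unions at limits. At each stage consider all triples $(n,I,\dot E)$ such that:

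- $n\ge1$, and $I$ is a small closed set of existing coordinates, all of type at least $n$;
- $\dot E$ is a nice $P_I$-name for a graph good for $(\kappa_{n-1},\kappa_n)$.

For each triple add a new coordinate of type $n$, with predecessor set $I$ and name $\dot E$.

The resulting system is good. Small sets have size at most $\lambda$, so every such triple for the final system is considered at some stage. Let $G$ be generic for its poset.

**Lemma 10.** *For $n\ge1$, every graph $E$ that is good for $(\kappa_{n-1},\kappa_n)$ in $V[G^{\ge n}]$ has a proper colouring with $\kappa_{n-1}$ colours in that model.*

*Proof.* Code the witnesses $R$, $\langle R_\alpha\rangle$ and $\dot T$ by a set $X\subseteq\kappa_n$. By Lemma 9, $V[G^{\ge n}]$ is a $\kappa_{n+1}$-cc extension of $V[G^{>n+1}]$. So $X$ has a nice name of size less than $\kappa_{n+1}$ over the latter model, using conditions restricted to types $n$ and $n+1$. By (S3), this name lies in $V$.

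Let $I$ be the downward closure of the coordinates that the name mentions. All types in $I$ are at least $n$. The set $I$ is small, since predecessor sets are small and the $\kappa_m$ are regular. By (S2), $X\in V[G_I]$.

The same witnesses show that $E$ is good in $V[G_I]$. Indeed, regularity of suborders is absolute, and the two models have the same sequences of ordinals of length less than $\kappa_{n-1}$. The chain conditions, and the property of being forced to be an A-tree, pass to the inner model.

Choose a $P_I$-name for $E$ that is forced to be good, by letting it denote the empty graph otherwise. Some coordinate carries this name, and (S2) gives the colouring. ∎

### Proof of Theorem 8

The forcing is $\kappa_0$-closed. Fix $n\ge1$, and write $\mu=\kappa_{n-1}$, $\kappa=\kappa_n$ and $V_1=V[G^{\ge n}]$.

For $\alpha<\kappa$, a chain of length $\alpha$ is an A-tree. Lemma 10 therefore gives an injection of $\alpha$ into $\mu$ in $V_1$. So $\kappa=\mu^+$ in both $V_1$ and $V[G]$. Since $\mu^{<\mu}<\kappa$ in $V$ and $P^{\ge n}$ is $\mu$-closed, $V_1$ satisfies $\mu^{<\mu}=\mu$. Thus $V_1$ has a special $\kappa$-Aronszajn tree, and it remains one in $V[G]$.

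Now let $T\in V[G]$ be any $\kappa$-Aronszajn tree, with underlying set $\kappa$. If $n=1$, its comparability graph is good in $V_1=V[G]$, and Lemma 10 specializes it.

Suppose $n\ge2$. By (S4) and Lemma 9, $V[G]$ is an extension of $V_1$ by the $\mu$-cc poset $Q$ of a system on $\Gamma^{<n}$. Take a nice $Q$-name $\dot T$ for $T$ that is forced to be an A-tree. It mentions at most $\kappa$ coordinates. As $V_1$ is a $\kappa$-cc extension of $V[G^{>n}]$, these lie in a set $J\in V[G^{>n}]$ of size at most $\kappa$.

Each coordinate has fewer than $\kappa$ predecessors in $\Gamma^{<n}$. So, working in $V[G^{>n}]$, we may take $J$ to be a continuous increasing union of closed subsets $J_\alpha$ of $\Gamma^{<n}$, for $\alpha<\kappa$, each of size less than $\kappa$. By (S3), each $J_\alpha$ lies in $V$.

We check that $R=Q_J$ is layered in $V_1$, with layers $R_\alpha=Q_{J_\alpha}$.

- The layers are regular suborders by (S1), and have size at most $\mu^{<\mu}=\mu$.
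- Conditions have size less than $\nu=\kappa_{n-2}$, so the chain is continuous at cofinalities at least $\nu$.
- In $V$, double $\Gamma$ over $J_\alpha\cup\Gamma^{\ge n}$. By (S5) and Lemma 9, the part of the doubled system with types below $n$ has a $\mu$-cc poset in $V_1$. Restricting to the two copies of $J$ shows that $R\times_{R_\alpha}R$ is $\mu$-cc.

Since $R$ is regular in $Q$, the name $\dot T$ is an $R$-name for an A-tree. Its graph is therefore good in $V_1$. The colouring given by Lemma 10 specializes $T$. ∎

## 6. Proof of Theorem 1

Define an iteration of length $\mathrm{Ord}$ with full set support. In the model $V[G_\xi]$ reached at stage $\xi$, let $\lambda_\xi=\aleph_{\omega\cdot\xi}$, and let $\mu_\xi$ be the least regular cardinal that is at least $\lambda_\xi$.

This model is a set forcing extension, so it still has a proper class of supercompact cardinals. By Theorem 8, it has a $\mu_\xi$-closed poset forcing $\mathrm{SATP}(\mu_\xi^{+n})$ for all $n\ge1$. At stage $\xi$, force with the lottery sum of all such posets of least rank. This sum is $\mu_\xi$-closed, and using it avoids global choice.

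By induction, the $\mu_\xi$ are increasing and every segment of the iteration starting at $\xi$ is $\mu_\xi$-closed. So the final model satisfies ZFC. It also has the same $H(\lambda_\xi)$ as $V[G_\xi]$, and it satisfies $\lambda_\xi=\aleph_{\omega\cdot\xi}$.

Let $\mu$ be an infinite regular cardinal of the final model, and choose $\xi$ with $\lambda_\xi\le\mu<\lambda_{\xi+1}$. Then $\mu$ is regular in $V[G_\xi]$, so $\mu\ge\mu_\xi$. Hence $\mu^+=\mu_\xi^{+n}$ for some $n\ge1$, and $\mathrm{SATP}(\mu^+)$ holds in $V[G_{\xi+1}]$. This statement depends only on $H(\lambda_{\xi+1})$, so it holds in the final model. ∎
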